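# Two-Sided Constraints on Supersymmetric Hybrid Inflation from Cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

In supersymmetric grand unified theories, hybrid inflation usually leaves cosmic strings behind, and observations limit their tension from above. We show that in the minimal F-term model the tension is also limited from below. Soft supersymmetry breaking makes the inflaton move in the complex plane, and the predictions depend on its path. In the slow-roll approximation we derive inequalities that hold for every path and every gravitino mass, with the complete one-loop potential.

A red spectrum always has negative running. For $0.95\le n_s\le0.98$ and $\alpha_s\ge-0.005$, either the symmetry breaking scale satisfies $M>2\times10^{14}\,\mathcal N^{1/4}$ GeV, or
$$\kappa\sqrt{\mathcal N}\le10.2\,M/M_{\rm Pl}\quad\text{and}\quad m_{3/2}\sqrt{\mathcal N}\le2M^4/M_{\rm Pl}^3 .$$
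Here $\kappa$ is the superpotential coupling and $\mathcal N$ is the dimension of the Higgs representation. This alternative neglects the quartic supergravity term, which is small for $\kappa\sqrt{\mathcal N}\lesssim10^{-2}$.

For $\mathcal N=1$, $m_{3/2}\ge1$ eV and stable Nambu–Goto strings, only the window $2.9\times10^{11}\,{\rm GeV}<M<1.3\times10^{14}$ GeV remains. In it, $\kappa<6\times10^{-4}$, $m_{3/2}<40$ GeV and $G\mu\gtrsim4.6\times10^{-16}(m_{3/2}/{\rm eV})^{1/2}$.

## 1. Introduction

Cosmology tests particle physics at energies that no accelerator can reach. Supersymmetric (SUSY) hybrid inflation [1] is a good example, because a single phase transition both ends inflation and breaks a gauge symmetry. In the phenomenologically acceptable breaking patterns of grand unified theories (GUTs), this transition produces cosmic strings [2]. Their tension and the cosmic microwave background (CMB) anisotropies then depend on the same few parameters.

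Rocher and Sakellariadou [3] used this connection to constrain the models. For F-term inflation they obtained $M\lesssim2\times10^{15}$ GeV and $\kappa\lesssim7\times10^{-7}\,(126/\mathcal N)$. Later analyses refined the string tension [4] and excluded the minimal D-term model [5]. We therefore consider only F-term inflation.

The potential of Ref. [3] omits a term linear in the inflaton, which is induced by SUSY breaking [6]. This term can nearly cancel the radiative slope. The limit on $\kappa$ is then relaxed, and the observed spectral index becomes attainable [7].

Buchmüller, Domcke, Kamada and Schmitz [8] showed that the linear term turns the model into a two-field one, whose predictions depend on the trajectory. They treated the real axis analytically and scanned other trajectories numerically. Schmitz and Yanagida [9] extended the analytic treatment of the real axis to low scales. Recent comparisons with data [10] also use a single-field description.

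These works do not determine how light the strings can be. Leaving the real axis can amplify the perturbations greatly, on trajectories that pass near the saddle of the potential or graze the critical circle. The observed amplitude is then reached at a much smaller $M$. Such trajectories occupy very narrow ranges of initial conditions, so a scan cannot rule them out.

Here we control all trajectories at once. The main step is a differential inequality for the direction of the gradient of the e-fold number. It lets the measured running limit the amplification. To our knowledge, the result is the first lower bound on $M$ and on the string tension that does not assume a particular trajectory. It comes with a two-sided bound on $\kappa$, which replaces the limit of Ref. [3] when the linear term is present.

The paper is arranged as follows. Section 2 presents the model and the observational input. Section 3 derives the inequalities and applies them to cosmic strings. Section 4 contains our conclusions, and the Appendix lists the numerical values used.

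## 2. Theoretical Framework

### 2.1 F-term inflation with broken supersymmetry

We take a canonical Kähler potential and the superpotential
$$W=\kappa S(\Phi_+\Phi_--M^2)+m_{3/2}M_{\rm Pl}^2 ,\tag{1}$$
where $M_{\rm Pl}=2.43\times10^{18}$ GeV. The hidden sector is assumed to be stabilised. Along the valley $\Phi_\pm=0$, $|S|>M$, the potential is [3, 8, 9]
$$V=\kappa^2M^4\Big\{1+\frac{\kappa^2\mathcal N}{32\pi^2}\Big[2\ln\frac{\kappa^2|S|^2}{\Lambda^2}+\sum_\pm(z\pm1)^2\ln(1\pm z^{-1})\Big]\Big\}-2\kappa M^2m_{3/2}(S+S^*),\tag{2}$$
with $z=|S|^2/M^2$. Other hidden sectors rescale the last term, in which case $m_{3/2}$ below means its coefficient as written here. The soft mass of $S$ is negligible [9]. The quartic supergravity term is discussed in Section 3.6.

Write $S/M=w_1+iw_2=xe^{i\theta}$. By reflection symmetry we may take $0\le\theta\le\pi$. Then $V=\kappa^2M^4(1+2M^2U/M_{\rm Pl}^2)$, where
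$$U=R(x)-bx\cos\theta,\qquad R'=\frac{q\,h(x)}{x},\qquad q=\frac{\kappa^2\mathcal NM_{\rm Pl}^2}{16\pi^2M^2},\qquad b=\frac{2m_{3/2}M_{\rm Pl}^2}{\kappa M^3},\tag{3}$$
and
$$h=z\sum_\pm(z\pm1)\ln(1\pm z^{-1})=\sum_{n\ge0}\frac{x^{-4n}}{(n+1)(2n+1)} .\tag{4}$$
The function $h$ decreases from $2\ln2$ at $x=1$ to $1$ at infinity.

In the polar frame the Hessian of $U$ is ${\rm diag}(-P,Q)$, with
$$Q=\frac{R'}{x},\qquad P=-R''=(1+\sigma)Q,\qquad \sigma=-\frac{d\ln (xR')}{d\ln x}.\tag{5}$$
We also write $\Sigma=P+Q=(2+\sigma)Q$.

If the terms of the series (4) are used as statistical weights, $\sigma$ is the mean of $4n$ and $-x\sigma'$ is its variance. Hence $\sigma>0$ and $\sigma'<0$. Moreover $P$ is a positive sum of negative powers of $x$, so it is decreasing and log-convex. We shall need the values
$$h(2)<1.0107,\qquad\sigma(2)<0.0434,\qquad\sigma(1.4)<0.21 .\tag{6}$$

### 2.2 Cosmic microwave background anisotropies

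We work at leading order in slow roll, with constant Hubble rate $H$, and inflation ends on the critical circle $x=1$. Let $N$ be the number of e-foldings that remain. Then $d\mathbf w/dN=\nabla U$, that is,
$$\frac{d\ln x}{dN}=\nu\equiv Q-\frac bx\cos\theta,\qquad\frac{d\theta}{dN}=\omega\equiv\frac bx\sin\theta .\tag{7}$$
It follows that $dQ/dN=-\nu(2+\sigma)Q$ and $d\omega/dN=\omega(Q-2\nu)$.

The $\delta N$ formula [11] gives $A_s=(H/2\pi)^2|\nabla N|^2/(2M^2)$, which we write as
$$E\equiv q|\nabla N|^2=\frac32\,\mathcal NA_s\frac{M_{\rm Pl}^4}{M^4}.\tag{8}$$
A small $M$ thus requires a large $E$. The tilt and the running are
$$\Delta\equiv1-n_s=\frac{d\ln E}{dN},\qquad\alpha_s=\frac{d\Delta}{dN}.$$
A finite amplitude requires the trajectory to cross the circle transversally, so $\nu(0)>0$.

A star denotes the pivot scale $0.05\,{\rm Mpc}^{-1}$. There we impose
$$2.0\le10^9A_s\le2.2,\qquad0.02\le\Delta\le0.05,\qquad\alpha_s\ge-0.005,\qquad20\le N_*\le50 .\tag{9}$$
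Current data give $n_s=0.9701\pm0.0034$, or $0.9742\pm0.0030$ with baryon acoustic oscillations [12], and $\alpha_s=0.0054\pm0.0050$ [13]. The limits in (9) are therefore about two standard deviations away or more.

If the equation of state after inflation is no stiffer than radiation, then $N_*\lesssim61.2+\ln(V^{1/4}/M_{\rm Pl})$ [14]. We use $N_*\le50$ only for $M\le2\times10^{14}\mathcal N^{1/4}$ GeV. With $\kappa\sqrt{\mathcal N}\le10^{-2}$ this means $V^{1/4}\le2\times10^{13}$ GeV, and the condition holds.

### 2.3 Cosmic strings

For the tension we use the standard fit [4, 15], in the normalisation of Ref. [9]:
$$G\mu\simeq\frac{M^2}{2M_{\rm Pl}^2}\,\frac{2.4}{\ln(4g^2/\kappa^2)}\qquad(\kappa\lesssim0.1),\tag{10}$$
with gauge coupling $g=0.7$.

For stable Nambu–Goto strings, pulsar timing [16] combined with ground-based interferometers gives $G\mu<1.3\times10^{-10}$ at 95% credibility [17]. This is the weakest limit among the four loop distributions of Ref. [17]. The other three give $G\mu<2.5\times10^{-15}$ or less. These limits weaken if most loops decay into particles [18].

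## 3. Energy scale of inflation and tension of the cosmic strings

### 3.1 Evolution of the gradient of the e-fold number

Differentiating $\nabla U\cdot\nabla N=1$ gives $d(\nabla N)/dN=-({\rm Hess}\,U)\nabla N$. This is the backward transport equation of Ref. [19], which was integrated numerically in Ref. [8].

Let $\nabla N=|\nabla N|(c\,\mathbf e_r-s\,\mathbf e_\theta)$, with $c=\cos\chi$, $s=\sin\chi$ and $u=\tan\chi$. The two components of the transport equation are
$$\frac\Delta2=Pc^2-Qs^2,\qquad\frac{d\chi}{dN}=Y\equiv\omega-\Sigma sc,\qquad\chi(0)=0 .\tag{11}$$
The radial derivative $D=\mathbf w\cdot\nabla N=xc|\nabla N|$ satisfies
$$\frac{dD}{dN}=1+PD,\qquad\nu=\omega u+\frac1D,\qquad E=\frac{Q(1+u^2)D^2}{h}.\tag{12}$$
The middle relation is just $\nabla U\cdot\nabla N=1$.

Since $D(0)=1/\nu(0)>0$, $D$ stays positive and $|\chi|<\pi/2$. Since $Y=\omega\ge0$ whenever $\chi=0$, we have $\chi\ge0$. Hence $\nu>0$, and $x$ increases with $N$.

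At $N=0$ the divergence of $P$ and $\sigma$ is logarithmic, and so integrable. There $s=O(N)$, which gives $Y(0)=\omega(0)\ge0$.

### 3.2 The running of the spectral index

Differentiating $\Delta=2Q[(1+\sigma)c^2-s^2]$ and $Y$, we find
$$\alpha_s=-(2+\sigma)(\nu\Delta+4QscY)+2Qc^2\nu\,x\sigma',\tag{13}$$
$$\frac{dY}{dN}=\omega Q-[\nu(2+\sigma)+\Sigma\cos2\chi]\,Y+T,\qquad T\equiv\nu(\sigma\omega-Qsc\,x\sigma')\ge0 .\tag{14}$$

Equation (14) is linear in $Y$ with a non-negative source, so $Y\ge0$ for all $N$. Equation (13) then gives $d\Delta/dN\le-\nu(2+\sigma)\Delta$. Consequently, if $\Delta>0$ at $N_*$, then $\Delta>0$ on the whole interval $0<N\le N_*$.

The bound $Y\geq 0$ can now be sharpened. Put $Z=Y-Qu$, and use
$$\frac{d(Qu)}{dN}=-\nu(2+\sigma)Qu+Q(1+u^2)Y,\qquad\omega=Y+\Sigma sc .$$
Subtracting from (14) gives
$$\frac{dZ}{dN}=Q\Sigma sc-(\Sigma\cos2\chi+Qu^2)Y-\nu(2+\sigma)Z+T .$$
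Substitute $Y=Z+Qu$. Apart from $T$, the terms without $Z$ add up to $Qu(\Sigma s^2-Qu^2)=Qu^3(\Sigma c^2-Q)=Qu^3\Delta/2$. Thus
$$\frac{dZ}{dN}=\frac12Qu^3\Delta-[\nu(2+\sigma)+\Sigma\cos2\chi+Qu^2]\,Z+T .\tag{15}$$

The source is non-negative while the tilt is red, and $Z(0)\ge0$. Hence $Y\ge Qu$ up to $N_*$. Inserting this in (13), we obtain, **on every trajectory with $n_s<1$,**
$$\boxed{\ \alpha_s\le-(2+\sigma)\,(\nu\Delta+4Q^2s^2)<0\ }\tag{16}$$

This inequality limits the curvature of the potential at the pivot. From (12) and $\omega\ge\Sigma sc+Qu$ we have $\nu\ge\Sigma s^2+Qu^2\ge3Qs^2$. From (11),
$$s^2=1-\frac{Q+\Delta/2}{\Sigma}\ge\frac{Q-\Delta/2}{2Q}.$$
Therefore $-\alpha_s\ge(4Q+3\Delta)(Q-\Delta/2)$, or
$$Q_*\le\tfrac18\Big(\sqrt{25\Delta^2-16\alpha_s}-\Delta\Big)\le0.041 ,\tag{17}$$
where the last step uses (9).

### 3.3 Position of the inflaton at the pivot scale

In this subsection and the next we suppose that
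$$M\le M_1\equiv2\times10^{14}\,\mathcal N^{1/4}\ {\rm GeV},\qquad x_*\ge2 .$$
By (8), the first condition implies $E_*>6.5\times10^7$.

Equations (6) and (11) give, at the pivot,
$$Q\ge\frac{\Delta/2}{1.0434}>0.0095,\qquad u^2=\frac{P-\Delta/2}{Q+\Delta/2}\le\frac{1.0434\,Q-\Delta/2}{Q+\Delta/2}.\tag{18}$$
Together with (17), this yields $u_*\le0.776$ and $Q_*(1+u_*^2)\le0.0614$ (see the Appendix). The last relation in (12) then gives
$$(QD)_*^2=\frac{EhQ}{1+u^2}>500^2 .\tag{19}$$

If $b\le R'(1)$, the potential has a saddle on the positive real axis. We call its position $x_0$, so that $R'(x_0)=b$, with $x_0=\infty$ for $b=0$. If $b>R'(1)$ there is no saddle, and we set $x_0=1$. In both cases $b\ge R'(x_0)$. An index $0$ denotes evaluation at $x_0$.

Every trajectory that reaches the circle satisfies
$$w_2=x\sin\theta\le x_0\theta .\tag{20}$$
This is immediate while $x\le x_0$. For $x\ge x_0$ we have $dw_2/dN=Qw_2=\omega qh/b$ and $qh\le qh_0\le bx_0$. So $w_2-x_0\theta$ cannot increase with $N$.

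Suppose now that $x_*>x_0$. Then $\theta_*>0$, because $\nu>0$ confines motion along $\theta=0$ to $x<x_0$. The middle relation in (12) reads
$$1-\frac1{QD}=\frac{b}{xQ}(\cos\theta+u\sin\theta).$$
By (19), the left side exceeds $0.998$, so in particular $\theta_*<\pi$. When there is a saddle, (20) gives $b/(xQ)=h_0x/(hx_0)\le h_0\theta/\sin\theta$. We conclude that
$$u_*\ge\frac\gamma{\theta_*}-\cot\theta_*,\qquad\gamma=\begin{cases}0.987,&x_0\ge2,\\0.719,&\text{saddle with }1\le x_0<2,\\0,&\text{no saddle.}\end{cases}\tag{21}$$
The first two values are $0.998/h(2)$ and $0.998/h(1)$, rounded down.

The right side of (21) increases with $\theta_*$. The bound on $u_*$ therefore limits $\theta_*$, and (20) in turn limits $x_*/x_0$. The evaluation in the Appendix gives, in the three cases respectively,
$$K\equiv Q_*\frac{x_*^2}{x_0^2}\le0.1241,\quad0.163,\quad0.297 .\tag{22}$$
These bounds also hold if $x_*\le x_0$, since then $K\le Q_*$.

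### 3.4 Amplitude of the perturbations for a distant saddle

We now show that the case $x_0\ge2$ cannot occur. In that case (6) and (22) give
$$P_0=(1+\sigma_0)\frac{h_0}{h_*}K<0.131 .\tag{23}$$

Compare the given trajectory with the one along $\theta=0$ in the same potential. The latter obeys $dx_a/dN=F(x_a)$, where $F=R'-b$, and has $D_a=x_a/F(x_a)$.

For the given trajectory $dx/dN\ge F(x)$. Hence $x(N)\ge x_a(N)$ and $P(x)\le P(x_a)$. Also $D(0)\le D_a(0)$. The first equation in (12) then implies
$$D_*\le\frac{x_a}{F(x_a)},\qquad x_a\equiv x_a(N_*)\le\min(x_*,x_0).\tag{24}$$
Since $h$ is decreasing, $F(x)\ge R'(x)(1-x/x_0)$ for $x\le x_0$. There are two possibilities.

*(i) $x_a\le0.7x_0$.* Then $D_*\le1/(0.3\,Q(x_a))\le1/(0.3\,Q_*)$, which contradicts (19).

*(ii) $x_a>0.7x_0$.* Because $P$ is log-convex, $-P'/P$ is decreasing. Thus, for $x<x_0$,
$$P(x)-P_0=\int_x^{x_0}\Big(-\frac{P'}{P}\Big)P\,d\tilde x\le-\frac{P'(x)}{P(x)}\,F(x).$$
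Along the real axis it follows that
$$\frac{d}{dN}\ln\frac FP=-P-\frac{P'}{P}F\ge-P_0 .$$

At $x=0.7x_0\ge1.4$ we have $F/P\ge0.3x/(1+\sigma)\ge0.21x_0/1.21$. Integrating from this point over at most 50 e-foldings, and using (24), we get
$$D_*\le\frac{1.21}{0.21}\,\frac{e^{50P_0}}{P(x_a)} .\tag{25}$$
Here $P(x_a)\ge\max(P_0,P_*)\ge\max(P_0,0.01)$. By (12),
$$E_*\le0.0614\times33.2\times\frac{e^{100P_0}}{\max(P_0,0.01)^2}.\tag{26}$$

The right side increases for $P_0\le0.01$ and is convex beyond that point. On the range (23) it is largest at $P_0=0.131$, where it is below $5.9\times10^7$. This contradicts $E_*>6.5\times10^7$.

### 3.5 Constraints on the coupling and on the gravitino mass

Let $M\le M_1$. Since $dw_1/dN=R'\cos\theta-b\le R'(1)-b$ and $w_1(0)\le1$, every trajectory satisfies
$$b\le2q\ln2+\frac{1-w_{1*}}{N_*}.\tag{27}$$
Also $q=Q_*x_*^2/h_*\le Q_*x_*^2$. By Section 3.4, only three cases remain.

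- **$x_*<2$.** Equations (17) and (27) give $q\le0.164$ and $b\le0.38$.
- **$x_*\ge2$, with a saddle at $x_0<2$.** Here $q\le Kx_0^2\le0.652$ and $b=qh_0/x_0\le Kx_0h_0$. The function $xh(x)$ is convex, so it is at most $2.022$ on $[1,2]$. Hence $b\le0.33$.
- **$x_*\ge2$, with no saddle.** Here $q\le K\le0.297$ and $\theta_*\le2.24$. By (20), $-w_{1*}\le-2.24\cot2.24<1.78$. Equation (27) then gives $b\le0.552$.

In all cases $q\le0.652$ and $b\sqrt q\le0.31$. Inverting (3),
$$\kappa\sqrt{\mathcal N}=4\pi\sqrt q\,\frac{M}{M_{\rm Pl}},\qquad m_{3/2}\sqrt{\mathcal N}=2\pi b\sqrt q\,\frac{M^4}{M_{\rm Pl}^3}.$$
This establishes our main result. **Every slow-roll trajectory of the potential (2) that satisfies (9) has either $M>2\times10^{14}\mathcal N^{1/4}$ GeV, or**
$$\boxed{\ \kappa\sqrt{\mathcal N}\le10.2\,\frac M{M_{\rm Pl}}\qquad\text{and}\qquad m_{3/2}\sqrt{\mathcal N}\le2\,\frac{M^4}{M_{\rm Pl}^3}\ }\tag{28}$$

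The coupling is also bounded from below, and for this we do not need $M\le M_1$. If $x_*\ge2$, the first inequality in (18) gives $q>0.03$.

If $x_*<2$, we use $\nu\ge1/D\ge1/D_*$, which gives $\ln x_*\ge N_*/D_*\ge10/|\nabla N|_*$. From the series (4),
$$P\le4q\sum_{n\ge0}\frac{z^{-2n-1}}{2n+1}=2q\ln\frac{z+1}{z-1}\le2q\ln\frac{x}{x-1}.$$
Since $x_*/(x_*-1)\le2/\ln x_*$, we obtain $0.01\le P_*\le q\ln(E_*/25q)$. Equivalently, $E_*\ge25q\,e^{0.01/q}$.

For $q<10^{-4}$ this requires $E_*>6\times10^{40}$, which (8) forbids if $M\ge10^7\mathcal N^{1/4}$ GeV. Therefore
$$\kappa\sqrt{\mathcal N}\ge0.12\,\frac M{M_{\rm Pl}}\qquad\text{for }M\ge10^7\,\mathcal N^{1/4}\ {\rm GeV}.\tag{29}$$

The powers of $M$ in (28) and (29) cannot be improved, because the known solutions on the real axis [8] realise them up to logarithms. These solutions have $b\simeq2q\ln2$ and $\Delta\simeq-4q\ln[8(x_*-1)]$. At $M=10^{14}$ GeV, with $\mathcal N=1$ and $\Delta=0.03$, they give $\kappa\simeq0.4M/M_{\rm Pl}$ and $m_{3/2}\simeq3\times10^{-4}M^4/M_{\rm Pl}^3$.

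### 3.6 Supergravity corrections

The leading supergravity term, $\kappa^2M^4|S|^4/(2M_{\rm Pl}^4)$ [20], adds $M^2x^3/M_{\rm Pl}^2$ to $R'$. Its ratio to the radiative slope is $\kappa^2\mathcal Nh/(16\pi^2Q^2)$, which grows with $x$. By (18), it is below one per cent throughout the last $N_*$ e-foldings when $x_*\geq2$ and $\kappa\sqrt{\mathcal N}\le10^{-2}$. We do not claim (28) for larger couplings.

Inequality (16), however, holds whatever the size of this term. The series for $xR'$ gains a term with $n=-1$, so $\sigma'<0$ still holds, but $\sigma$ can become negative. Since $4n(4n+4)\ge0$ for all integers $n\ge-1$, the variance obeys
$$-x\sigma'\ge-\sigma(4+\sigma).$$
A red tilt requires $P_*>0$, and hence $\sigma>-1$ for $N\le N_*$.

Where $\sigma<0$, the substitution $\omega=Y+Qsc\,(2+\sigma)$ gives $T\ge\nu\sigma Y$. Likewise $\omega=Z+Qsc\,(3+\sigma+u^2)$ gives $T\ge\nu\sigma Z$, because $u^2\le1+\sigma$ for a red tilt. These terms only change the linear coefficients in (14) and (15), so the proof of (16) goes through.

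### 3.7 The allowed window for the string tension

We give numbers for $\mathcal N=1$ and assume $m_{3/2}\ge1$ eV. This corresponds to a SUSY breaking scale above 65 TeV, about the lowest at which gauge mediation yields TeV superpartners [21]. Equation (28) becomes
$$M\ge\min\Big\{2.9\times10^{11}\Big(\frac{m_{3/2}}{\rm eV}\Big)^{1/4},\ 2\times10^{14}\Big\}\ {\rm GeV}.\tag{30}$$
Equations (10) and (29) give
$$G\mu\gtrsim\frac{0.6\,(M/M_{\rm Pl})^2}{\ln(11.7\,M_{\rm Pl}/M)} .\tag{31}$$
Combining the two,
$$G\mu\gtrsim\min\Big\{4.6\times10^{-16}\Big(\frac{m_{3/2}}{\rm eV}\Big)^{1/2},\ 3.4\times10^{-10}\Big\}.\tag{32}$$

The second entry exceeds the limit $1.3\times10^{-10}$. It would still do so if (10) overestimated the tension by a factor of two. Stable Nambu–Goto strings therefore select the alternative (28). With (31), we find
$$2.9\times10^{11}\,{\rm GeV}<M<1.3\times10^{14}\,{\rm GeV},\qquad10^{-8}<\kappa<6\times10^{-4},\qquad m_{3/2}<40\ {\rm GeV}.\tag{33}$$

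The limit $G\mu<2.5\times10^{-15}$ for the other loop distributions, taken at face value, narrows this to $M<7\times10^{11}$ GeV and $m_{3/2}<35$ eV.

The smallest tension that LISA can reconstruct is forecast to be $2\times10^{-17}$ without astrophysical foregrounds and $7\times10^{-15}$ with them [22]. The bound (32) always exceeds the first value, and it exceeds the second for $m_{3/2}\gtrsim0.3$ keV.

## 4. Conclusions and discussion

We have constrained minimal F-term hybrid inflation without choosing a trajectory in the complex inflaton plane. A red tilt forces the running to be negative. The observed lower limit on the running then restricts both the curvature of the potential and the amplification near its saddle.

Below $M=2\times10^{14}\mathcal N^{1/4}$ GeV, the combination $\kappa\sqrt{\mathcal N}M_{\rm Pl}/M$ must lie between $0.12$ and $10.2$, and the gravitino mass is at most $2M^4/(\sqrt{\mathcal N}M_{\rm Pl}^3)$. The upper limits of Ref. [3] are thereby replaced by the finite window (33). With stable Nambu–Goto strings, no choice of initial phase reconciles the model with a TeV gravitino. A measurement of positive running would exclude the model for any gravitino mass, whatever the fate of the strings.

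The conclusions depend on the running to different degrees. If we require only $\alpha_s\ge-0.02$, the same proof gives $M_1=2\times10^{12}\mathcal N^{1/4}$ GeV, with the constants $10.2$ and $2$ in (28) replaced by $16$ and $6.4$. The lower bound on $M$ for an eV gravitino hardly changes. The exclusion of heavy gravitinos, by contrast, relies on the present two-standard-deviation limit.

Our constants are not optimal. The real-axis solutions show that the bound (30) can be raised by at most about an order of magnitude. We have not treated non-minimal Kähler potentials, a curvaton, or departures from slow roll. Equations (31)–(33) also inherit the uncertainty of the fit (10).

## Appendix

Summing the series (4) gives $h(2)=1.01069$, $\sigma(2)=0.04340$ and $\sigma(1.4)=0.2092$, to the digits shown. More precisely, $\sigma(2)=0.043397$.

The table contains the evaluation of (17), (18) and (21) at the pivot, for $x_*\ge2$. Columns I and II together cover (9). Column III is the weaker assumption of Section 4.

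The bound (17) is convex in $\Delta$, so its maximum is at an endpoint of each range. The bound (18) on $u$ is evaluated at the largest $Q$ and the smallest $\Delta$.

Each entry in the last three rows lists three numbers:

1. an angle $\bar\theta$;
2. the value of $\gamma/\bar\theta-\cot\bar\theta$, rounded down, which exceeds the bound on $u$ and so shows that $\theta_*<\bar\theta$;
3. the resulting bound $K\le Q_{\max}(\bar\theta/\sin\bar\theta)^2$, rounded up.

| | I | II | III |
|---|---|---|---|
| Range of $\Delta$ | [0.02, 0.03] | [0.03, 0.05] | [0.02, 0.05] |
| $\alpha_s\ge$ | −0.005 | −0.005 | −0.02 |
| $Q\le$ | 0.0363 | 0.0410 | 0.0711 |
| $u\le$ | 0.776 | 0.705 | 0.890 |
| $Q(1+u^2)\le$ | 0.0582 | 0.0614 | 0.1275 |
| $\gamma=0.987$ | 1.80; 0.781; 0.1241 | 1.70; 0.710; 0.1205 | 1.94; 0.895; 0.308 |
| $\gamma=0.719$ | 1.96; 0.7769; 0.163 | 1.89; 0.710; 0.163 | 2.07; 0.892; 0.396 |
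| $\gamma=0$ | 2.24; 0.790; 0.297 | 2.19; 0.712; 0.297 | 2.30; 0.893; 0.677 |

For column III, (23) becomes $P_0<0.325$ and (26) becomes $E_*<5.3\times10^{15}$. On the other hand, $M\le2\times10^{12}\mathcal N^{1/4}$ GeV requires $E_*>6.5\times10^{15}$. The three cases of Section 3.5 then give $q\le1.584$ and $b\sqrt q\le1.01$.
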